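\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\bx}{\bm x}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Chromatic symmetric functions and specialization]
{Chromatic symmetric functions and principal specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the product formula, found in the work of
Shareshian and Wachs and of Sagan and Tom, for the coefficient of $e_n$ in
the chromatic quasisymmetric function of a natural unit interval graph.
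We substitute powers of $q$ for the variables, colour the vertices one at
a time, and compare the linear terms of two polynomials. No expansion in
another basis is needed, and neither are tableaux, orientations or
involutions. At $q=1$ the same proof covers all chordal graphs. We also
recover the tableau interpretation of the coefficient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a graph $G=([n],E)$, where $[n]=\{1,\ldots,n\}$, and commuting
variables $\bx=(x_1,x_2,\ldots)$. A \emph{proper colouring} $\ka$ assigns
positive integers to the vertices so that adjacent vertices receive
different values. We write $\asc\ka$ for the number of edges $ij$ having
both $i<j$ and $\ka(i)<\ka(j)$. The \emph{chromatic quasisymmetric
function} of Shareshian and Wachs \cite[Definition 1.2]{SW} is
$$
X_G(\bx;q)=\sum_{\ka\text{ proper}}q^{\asc\ka}\,x_{\ka(1)}\cdots x_{\ka(n)}.
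$$
Its value at $q=1$ is Stanley's \emph{chromatic symmetric function}
$X_G(\bx)$ \cite[Definition 2.1]{Sta}. One calls $G$ a \emph{natural unit
interval graph} when
\begin{equation}\label{eq:ui}
i<j<k\text{ and }ik\in E\quad\Longrightarrow\quad ij\in E\text{ and }jk\in E.
\end{equation}
For these graphs $X_G(\bx;q)$ is symmetric in $\bx$
\cite[Theorem 4.5]{SW}, and so it can be written in terms of elementary
symmetric functions as
\begin{equation}\label{eq:e}
X_G(\bx;q)=\sum_{\la\vdash n}c_\la(q)\,e_\la.
\end{equation}
The nonnegativity of the numbers $c_\la(1)$ was conjectured by Stanley and
Stembridge \cite[Conjecture 5.5]{SS} and proved by Hikita \cite{Hik}.
A proof that $c_\la(q)$ has nonnegative coefficients, as conjectured by
Shareshian and Wachs, appears in a recent preprint
\cite[Theorem 1.1]{OAI}.

Our subject is the coefficient of $e_n$. Put $[k]_q=1+q+\cdots+q^{k-1}$,
with $[0]_q=0$, and $[k]_q!=[1]_q\cdots[k]_q$. For each vertex $k$, let
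$$
b_k=\#\{i<k\mid ik\in E\}.
$$
We say that $1,\ldots,n$ is a \emph{perfect elimination order} if, for
every $k$, these $b_k$ smaller neighbours form a clique. By
\eqref{eq:ui}, natural unit interval graphs have this property. The
graphs which can be labelled so as to have it are the \emph{chordal}
graphs. The following two formulas are Theorems 3.11 and 3.15 of Sagan
and Tom \cite{ST}.

\begin{theorem}\label{thm:main}
Let $G=([n],E)$ be a graph.
\begin{enumerate}
\item[(a)] If $G$ is a natural unit interval graph, then
$$
c_n(q)=[n]_q[b_2]_q[b_3]_q\cdots[b_n]_q.
$$
\item[(b)] If $1,\ldots,n$ is a perfect elimination order, then $e_n$ has
coefficient $nb_2b_3\cdots b_n$ in $X_G(\bx)$.
\end{enumerate}
\end{theorem}

There are several earlier routes to part (a). Shareshian and Wachs
\cite[Section 7]{SW} first obtained it from their Schur expansion of
$X_G(\bx;q)$ and the Murnaghan--Nakayama rule. Sagan and Tom
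\cite[Section 3]{ST} apply the Jacobi--Trudi identity to the same
expansion, cancel terms with a sign-reversing involution, and enumerate
the surviving tableaux. Athanasiadis \cite[Remark 4.3]{Ath} observed that
Schur functions can be avoided by using the sink theorem
\cite[Theorem 3.3]{Sta}, \cite[Theorem 5.3]{SW}, according to which
$c_n(q)$ is a generating function for acyclic orientations with one sink.
This is the shortest earlier route we know. It relies on the theory of
$P$-partitions for the sink theorem, and the orientations must then be
counted; see also Alexandersson and Panova \cite{AP}. The formula can also
be extracted from the increasing forest expansion of Abreu and Nigro
\cite{AN}, whose proof uses the modular law. For part (b), Sagan and Tom
combine the sink theorem with a theorem of Greene and Zaslavsky
\cite[Theorem 7.3]{GZ} and the factorization of the chromatic polynomial
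of a chordal graph.

We will prove both parts at once, directly from the definition of
$X_G(\bx;q)$. The only result we quote is the symmetry needed for
$c_n(q)$ to be defined. The proof is modelled on the classical facts that
$X_G(1^m)$ is the chromatic polynomial \cite{Sta} and that this polynomial
can be found, for a chordal graph, by colouring the vertices in order.
We replace $1^m$ by a geometric progression. That substitution is
standard: it has been applied to chromatic functions in
\cite[Section 9]{SW} and \cite{BBV,BCC}, and it is a special case of the
one studied by Haglund, Oh and Yoo \cite{HOY}. The resulting product,
Lemma~\ref{lem:spec} below, is closely related to the $q$-rook
factorization theorem of Garsia and Remmel \cite{GR} and to the
$q$-Stirling numbers in \cite{AN}, and we claim no novelty for it.
Our contribution is the observation that its linear term already gives
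Theorem~\ref{thm:main}.

The entire proof is in Section~\ref{sec:spec}. In Section~\ref{sec:tab},
which is not needed for that proof, we recover the interpretation of
$c_n(q)$ by tableaux. The last section considers what the same method says
about other coefficients.

\section{The principal specialization}\label{sec:spec}

In this section $q$ is either an indeterminate or the number $1$, and
coefficients lie in the field $\mathbb Q(q)$. Given a quasisymmetric
function $F$, we write $F(q^{m-1},\ldots,q,1)$ for the result of setting
$x_i=q^{m-i}$ for $i\le m$ and $x_i=0$ for $i>m$.

\begin{lemma}\label{lem:spec}
If $1,\ldots,n$ is a perfect elimination order of $G$ and $m\ge n$, then
$$
X_G(q^{m-1},\ldots,q,1;q)=\prod_{k=1}^n\bigl([m]_q-[b_k]_q\bigr).
$$
\end{lemma}

\begin{proof}
A proper colouring $\ka:[n]\to[m]$ contributes
$\prod_k q^{a_k+m-\ka(k)}$, where $a_k$ is the number of neighbours $i<k$
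of $k$ with $\ka(i)<\ka(k)$. Colour the vertices in increasing order.
When we reach $k$, its smaller neighbours form a clique and so have used
exactly $b_k$ colours. Give $k$ the $r$-th smallest of the other $m-b_k$
colours. Among the colours $1,\ldots,\ka(k)$ there are then $r$ which were
available and $a_k$ which were not, so $\ka(k)=r+a_k$. Thus the factor
belonging to $k$ is $q^{m-r}$. Whatever the earlier choices were, summing
over $r$ gives
$$
q^{m-1}+q^{m-2}+\cdots+q^{b_k}=[m]_q-[b_k]_q.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q$ to be an indeterminate for (a), and $q=1$ for (b). In both cases
the expansion \eqref{eq:e} exists and Lemma~\ref{lem:spec} applies.

A proper colouring of the complete graph $K_j$ is an arrangement of $j$
distinct colours, and the ascents are its noninversions. Hence
$X_{K_j}(\bx;q)=[j]_q!\,e_j$. For $m\ge j$, the lemma applied to $K_j$
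therefore gives $e_j(q^{m-1},\ldots,q,1)=f_j([m]_q)$, where
$$
f_j(z)=\frac{z(z-[1]_q)\cdots(z-[j-1]_q)}{[j]_q!}.
$$
Making the substitution in \eqref{eq:e} now shows that
\begin{equation}\label{eq:key}
\prod_{k=1}^n\bigl(z-[b_k]_q\bigr)
=\sum_{\la\vdash n}c_\la(q)\,f_{\la_1}(z)f_{\la_2}(z)\cdots f_{\la_{\ell(\la)}}(z)
\end{equation}
at the infinitely many points $z=[m]_q$ with $m\ge n$. So \eqref{eq:key}
is an identity of polynomials in $z$.

Compare the coefficients of $z$. On the left we have $b_1=0$. On the right
each $f_j(z)$ is divisible by $z$, so only $\la=(n)$ contributes. We obtain
$$
(-1)^{n-1}[b_2]_q\cdots[b_n]_q
=c_n(q)\,\frac{(-1)^{n-1}[n-1]_q!}{[n]_q!}
=(-1)^{n-1}\frac{c_n(q)}{[n]_q},
$$
which is the theorem.
\end{proof}

\begin{example}
The path with edges $12$ and $23$ has $(b_1,b_2,b_3)=(0,1,1)$ and
$X_G(\bx;q)=q\,e_{21}+[3]_q\,e_3$. Here \eqref{eq:key} reads
$$
z(z-1)^2=q\,\frac{z^2(z-1)}{[2]_q}+[3]_q\,\frac{z(z-1)(z-[2]_q)}{[3]_q!},
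$$
and the term coming from $e_{21}$ is visibly divisible by $z^2$.
\end{example}

\section{Tableaux and acyclic orientations}\label{sec:tab}

Now let $G$ be a natural unit interval graph. Sagan and Tom also express
$c_n(q)$ as a sum over certain tableaux, and they evaluate this sum for
each value of the top entry \cite[Corollaries 3.10 and 3.14]{ST}. We
show how both results follow from Theorem~\ref{thm:main} and a direct
count.

\begin{definition}
A \emph{column $G$-tableau} $T$ is a permutation $T_1,\ldots,T_n$ of $[n]$,
written from top to bottom, such that $T_i>T_{i+1}$ only if
$T_iT_{i+1}\in E$. Let $\inv T$ be the number of edges whose smaller
endpoint lies below the larger one. Let $\mathcal F(G)$ consist of the
column $G$-tableaux in which every entry except $T_1$ has a neighbour
somewhere above it.
\end{definition}

The set $\mathcal F(G)$ is the set of fixed points of the involution in
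\cite{ST}, and it occurs as a set of permutations in
\cite[Lemma 7.4]{SW}. Given an acyclic orientation $O$ of $G$, let
$\asc O$ count its arcs $i\to j$ with $i<j$. A \emph{sink} is a vertex with
no outgoing arc. The next lemma is due to Steingr\'imsson
\cite[Theorem 4.12]{Ste}; see also \cite[Lemma 4.1]{Ath} and
\cite[Theorem 3.16]{ST}. We include a proof for completeness.

\begin{lemma}\label{lem:bij}
Directing every edge upward defines a bijection $T\mapsto O$ from column
$G$-tableaux to acyclic orientations of $G$, and $\inv T=\asc O$.
Moreover, $T\in\mathcal F(G)$ if and only if $T_1$ is the only sink of $O$.
\end{lemma}

\begin{proof}
The assertions about $\inv T$ and $\mathcal F(G)$ restate the definitions.
Fix an acyclic orientation $O$. Among the permutations in which all arcs
of $O$ point upward, the lexicographically least is a column $G$-tableau,
since otherwise we could exchange two consecutive nonadjacent entries to
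get a smaller one.

For uniqueness, let $T$ be any column $G$-tableau mapping to $O$. Then
$T_1$ is a sink. If there were a sink $s<T_1$, some entry $T_h$ above $s$
would satisfy $T_h>s\ge T_{h+1}$. Then $T_hT_{h+1}\in E$, so $T_hs\in E$
by \eqref{eq:ui}, and $s$ would have an outgoing arc. So $T_1$ is the
smallest sink. Deleting it and repeating the argument shows that $O$
determines $T$.
\end{proof}

To count the orientations with a given sink, we use an elimination order
which begins at that sink.

\begin{proposition}\label{prop:sink}
For each $j\in[n]$, the sum of $q^{\asc O}$ over the acyclic orientations
whose only sink is $j$ equals $q^{j-1}[b_2]_q\cdots[b_n]_q$.
\end{proposition}

\begin{proof}
Let $v_1,\ldots,v_n$ be the sequence $j,j+1,\ldots,n,j-1,\ldots,1$, and
suppose $v_k$ has $d_k$ neighbours earlier in this sequence. They are all
smaller than $v_k$ if $v_k>j$ and all larger if $v_k<j$, so by
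\eqref{eq:ui} they form a clique. Counting the proper colourings with
$m\ge n$ colours in our two orders gives
$\prod_k(m-d_k)=\prod_k(m-b_k)$. As $d_1=b_1=0$, it follows that
$d_2,\ldots,d_n$ is a rearrangement of $b_2,\ldots,b_n$.

Let $k\ge2$, $v=v_k$ and $d=d_k$. An acyclic orientation $O'$ of the
subgraph induced on $v_1,\ldots,v_{k-1}$ linearly orders the earlier
neighbours of $v$, say as $u_1\leftarrow\cdots\leftarrow u_d$. An extension
of $O'$ to $v$ has no directed triangle exactly when the arcs leaving $v$
go to $u_1,\ldots,u_r$ for some $0\le r\le d$. Every such extension is
acyclic, since a directed cycle through $v$ could be shortened to avoid
$v$.

If $r=0$, then $v$ is a sink. If $r\ge1$, then the set of sinks does not
change, because every vertex pointing to $v$ already points to $u_1$. So
the extension has unique sink $j$ if and only if $O'$ does and $r\ge1$.
The extension adds $d-r$ to $\asc O'$ if $v>j$, and adds $r$ if $v<j$.
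Summing over $1\le r\le d$ gives a factor $[d]_q$ in the first case and
$q[d]_q$ in the second. The second case occurs $j-1$ times, so the total
is $q^{j-1}[d_2]_q\cdots[d_n]_q$.
\end{proof}

\begin{corollary}
For each $j\in[n]$ we have
$$
\sum_{T\in\mathcal F(G),\ T_1=j}q^{\inv T}=q^{j-1}[b_2]_q\cdots[b_n]_q.
$$
Consequently, $c_n(q)=\sum_{T\in\mathcal F(G)}q^{\inv T}$.
\end{corollary}

\begin{proof}
The first identity combines Lemma~\ref{lem:bij} and
Proposition~\ref{prop:sink}. For the second, sum over $j$ and compare with
Theorem~\ref{thm:main}(a).
\end{proof}

\section{Further directions}\label{sec:further}

We have used only the linear term of \eqref{eq:key}. In general, the
coefficient of $z^r$ gives a linear relation among the $c_\la(q)$ for which
$\la$ has at most $r$ parts. For example, suppose that $G$ is a connected
natural unit interval graph, so that $b_2,\ldots,b_n$ are positive. Taking
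$r=2$ and substituting the value of $c_n(q)$ gives
$$
\sum_{\ell(\la)=2}\frac{c_\la(q)}{[\la_1]_q[\la_2]_q}
=[b_2]_q\cdots[b_n]_q\sum_{k=2}^n
\left(\frac1{[b_k]_q}-\frac1{[k-1]_q}\right).
$$
Such relations do not determine the individual coefficients in general.
Can one separate the two-row coefficients by specializing to a union of two
geometric progressions, while keeping a colouring argument as simple as
that of Lemma~\ref{lem:spec}?

\end{document}
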